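\documentclass[a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ao}{\mathsf{A}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Qo}{\mathsf{Q}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Sr}[2]{S\big(#1\|#2\big)}
\newcommand{\kb}[1]{|#1\rangle\langle#1|}
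\newcommand{\cinc}{c_{\rm inc}}
\newcommand{\ced}{c_{\rm ed}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\title{Measurement uncertainty relations for discrete observables:\\ The largest possible information loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropic incompatibility degree of Barchielli, Gregoratti and Toigo is the information lost, in the worst state, by the best approximate joint measurement of some target observables. We study how large it can be. For any two observables in dimension $d$, we prove that this index and the related error/disturbance coefficient are at most $2\log[2(\sqrt d+1)/(\sqrt d+3)]$. The bound is attained by two Fourier conjugate mutually unbiased bases whenever $d$ is an even power of a prime. We also prove the conjectured uniqueness of the optimal approximate joint measurement of such bases in characteristic two. For $n$ observables whose dimension or number of outcomes is at most $k$, we show that the largest loss per observable is $\log[n(\sqrt k+1)/(\sqrt k+2n-1)]$, up to an error which vanishes as $k\to\infty$, uniformly in $n$. For every $n$ and every even prime power $k$, we exhibit observables having exactly this loss.
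\end{abstract}

\section{Introduction}

Incompatible quantum observables can be measured together only approximately, and \emph{measurement uncertainty relations} (MURs) say how large the resulting errors must be \cite{BLW}. In the formulation of Barchielli, Gregoratti and Toigo \cite{BGT}, an error is the relative entropy between a target distribution and its approximation. The tight lower bound of their MURs is the \emph{entropic incompatibility degree}
\begin{equation}\label{cinc}
\cinc(\Ao_1,\ldots,\Ao_n)=\inf_\Mo\sup_\rho\sum_{i=1}^n\Sr{\Ao_i^\rho}{\Mo_{[i]}^\rho},
\end{equation}
where $\Mo$ ranges over the approximate joint measurements and $\rho$ over the states. For two observables, allowing only sequential measurements gives the \emph{error/disturbance coefficient} $\ced\geq\cinc$. The theory has been extended to position and momentum \cite{BGT2} and to spin vectors \cite{BG}.

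By means of approximate cloning \cite{Wer}, it is proved in \cite{BGT} that in dimension $d$
\begin{equation}\label{old}
\ced(\Ao,\Bo)\leq2\log\frac{2(d+1)}{d+2},\qquad
\cinc(\Ao_1,\ldots,\Ao_n)\leq n\log\frac{n(d+1)}{d+n}\leq n\log n.
\end{equation}
For the two mutually unbiased bases (MUBs) $\Qo,\Po$ related by the Fourier transform of a finite field, the same paper gives
\begin{equation}\label{oldMUB}
\log\frac{2\sqrt d}{\sqrt d+1}\leq\cinc(\Qo,\Po)\leq2\log\frac{2(d+1)}{d+3}.
\end{equation}
The two sides of \eqref{oldMUB} tend to $1$ and $2$ bits, so even the limit of the largest loss was left undetermined there.

Since then, maximal incompatibility has been studied mainly in terms of noise robustness \cite{DSFB,DFK,TFR,Des,DF}. In particular, Designolle, Farkas and Kaniewski \cite{DFK} showed that every pair admits a bi-observable with $\Mo_{[1]}\geq\eta\Ao$ and $\Mo_{[2]}\geq\eta\Bo$, where $\eta=(1+1/\sqrt d)/2$, and that this $\eta$ is optimal. Their result implies
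\begin{equation}\label{rob}
\cinc(\Ao,\Bo)\leq2\log\frac{2\sqrt d}{\sqrt d+1},
\end{equation}
which is the best earlier bound in terms of $d$ known to us. However, such an argument discards the part of each marginal that exceeds $\eta$ times the target. It also ignores the fact that all the terms of \eqref{cinc} are evaluated in one state.

In this paper we exploit both features. We say that $\Ao_1,\ldots,\Ao_n$ have \emph{size at most $k$} if either $d\leq k$, or each of them has at most $k$ outcomes. We denote by $C_n(k)$ the supremum of $\cinc$ over all such $n$-tuples, and we compare it with
\begin{equation}\label{L}
L_n(k)=n\log\frac{n(\sqrt k+1)}{\sqrt k+2n-1},\qquad n\geq2.
\end{equation}
Our first main result (Theorems \ref{thm:two} and \ref{thm:MUB}) is that, for arbitrary $\Ao$ and $\Bo$,
\begin{equation}\label{main1}
\cinc(\Ao,\Bo)\leq\ced(\Ao,\Bo)\leq L_2(d)=2\log\frac{2(\sqrt d+1)}{\sqrt d+3},
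\end{equation}
with equalities for $\Qo,\Po$ when $d$ is an even power of a prime. The bound \eqref{main1} is strictly smaller than the two-observable upper bounds in \eqref{old}--\eqref{rob} for every $d\geq2$.

Our second main result (Theorems \ref{thm:grid} and \ref{thm:uniform}) covers any number of observables:
\begin{equation}\label{main2}
\lim_{k\to\infty}\ \sup_{n\geq2}\ \frac{|C_n(k)-L_n(k)|}{n}=0.
\end{equation}
Hence the constant $n\log n$ in \eqref{old} cannot be lowered. On the other hand, for large $n$ the loss per observable levels off near $\frac12\log d$ at most, whereas \eqref{old} allows $\log d$. We do not know whether $C_n(k)\leq L_n(k)$ holds without any error term when $n\geq3$.

The paper is organized as follows. Section \ref{sec:two} proves \eqref{main1}. In Section \ref{sec:symm} we compute $\cinc$ for a family of symmetric observables and apply the result to $\Qo,\Po$. There we also remove the restriction to odd characteristic from the uniqueness theorem of \cite{BGT}. Section \ref{sec:n} deals with $n$ observables, and Section \ref{sec:concl} lists what remains open. Two longer proofs are given in Appendices \ref{app:MUB} and \ref{app:uniform}.

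\subsection{Observables and approximate joint measurements}

The Hilbert space $\Hs$ has finite dimension $d$. An \emph{observable} $\Ao$ on a finite set $\Xs$ is a family of positive operators $\Ao(x)$ with sum $\id$, and it is \emph{sharp} if they are projections. Its distribution in the state $\rho$ is $\Ao^\rho(x)=\Tr[\rho\Ao(x)]$; for $\rho=\kb\psi$ we write $\Ao^\psi$.

An \emph{approximate joint measurement} of $\Ao_1,\ldots,\Ao_n$ is any observable $\Mo$ on $\Xs_1\times\cdots\times\Xs_n$, and $\Mo_{[i]}$ is its $i$-th marginal. The coefficient $\ced(\Ao,\Bo)$ is defined by restricting the infimum in \eqref{cinc} to $\Mo(x,y)=\mathcal J_x^*[\Bo(y)]$, where $\mathcal J$ is an instrument on $\Hs$ with outcomes in $\Xs$. By convexity, it suffices to take pure states in \eqref{cinc}.

Every observable is a coarse-graining of a \emph{rank-one} observable, that is, one with $\Ao(x)=w_xE_x$, where the $E_x$ are rank-one projections and $\sum_xw_x=d$. Coarse-graining does not increase the relative entropy. Therefore, when proving an upper bound which depends only on $n$ and $d$, we may assume that the targets are rank-one; for $\ced$ this applies to the first target.

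\subsection{Two entropic inequalities}

We set $\log=\log_2$ and $\Sr p{p'}=\sum_xp(x)\log[p(x)/p'(x)]$. The same symbol denotes the quantum relative entropy, and $H$ is the Shannon or von Neumann entropy. For $0<\lambda<1$, the function
\[
\varphi_\lambda(s)=-\log\big[\lambda+(1-\lambda)2^{-s}\big]
\]
is strictly increasing and strictly concave on $\mathbb R$; we put $\varphi_\lambda(+\infty)=-\log\lambda$.

\begin{lemma}\label{lem:mix}
For all probabilities $p,p'$ we have $\Sr p{\lambda p+(1-\lambda)p'}\leq\varphi_\lambda\big(\Sr p{p'}\big)$.
\end{lemma}
\begin{proof}
The left hand side is the mean of $\varphi_\lambda(\log(p/p'))$ with respect to $p$. Apply Jensen's inequality.
\end{proof}

The next lemma is a variant of the derivation of the Maassen--Uffink relation \cite{MU} from the monotonicity of relative entropy, an idea we take from \cite{CCYZ}.

\begin{lemma}\label{lem:compl}
Let $\Ao(x)=w_xE_x$ be an observable, with projections $E_x$ and weights $w_x>0$ of sum $k$. For a unit vector $\psi$, let $\sigma=\sum_xw_xE_x\kb\psi E_x$. Then, for every observable $\Bo$,
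\[
\Sr{\Ao^\psi}{w/k}+\Sr{\Bo^\psi}{\Bo^\sigma}\leq\log k.
\]
\end{lemma}
\begin{proof}
Put $t_x=\|E_x\psi\|^2$, and restrict all sums to $t_x>0$. If $F_x\leq E_x$ is the projection onto $\mathbb CE_x\psi$, then $\sigma=\sum_xt_xw_xF_x$ and $\langle\psi|w_xF_x\psi\rangle=\Ao^\psi(x)$. Hence $F'=\id-\sum_xw_xF_x$ is positive and has zero mean in $\psi$. The operator Jensen inequality gives, for $\delta>0$,
\[
\log(\sigma+\delta\id)\geq\sum_xw_xF_x\log(t_x+\delta)+F'\log\delta.
\]
Taking the mean in $\psi$ and letting $\delta\to0$, we obtain
\[
\Sr{\kb\psi}{\sigma}\leq-\sum_x\Ao^\psi(x)\log t_x=\log k-\Sr{\Ao^\psi}{w/k}.
\]
By monotonicity under measurements, the left hand side is at least $\Sr{\Bo^\psi}{\Bo^\sigma}$.
\end{proof}

\section{Uncertainty upper bounds for two observables}\label{sec:two}

In place of cloning, we use the L\"uders instrument of a noisy version of $\Ao$. For a rank-one sharp $\Ao$, such instruments are familiar from the study of noise robustness \cite{CHT,Haa,CCT}. The point here is that Lemma \ref{lem:compl} links the noise in the first marginal to the disturbance in the second one.

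\begin{theorem}\label{thm:two}
Let $\Ao$ and $\Bo$ be any two observables, let $\Xs$ be the outcome set of $\Ao$, and put $k=\min\{d,|\Xs|\}$. Then
\[
\cinc(\Ao,\Bo)\leq\ced(\Ao,\Bo)\leq2\log\frac{2(\sqrt k+1)}{\sqrt k+3}=L_2(k).
\]
\end{theorem}
\begin{proof}
Suppose first that $\Ao$ has the form of Lemma \ref{lem:compl}, with total weight $k$. Define
\begin{equation}\label{lambda}
1-\lambda=\frac{\sqrt k}{2(\sqrt k+1)},\qquad K_x=\sqrt{(1-\lambda)w_x}\,\Big(E_x+\frac{\id}{\sqrt k}\Big).
\end{equation}
Since $(1-\lambda)(1+2/\sqrt k)=\lambda$, we have
\[
K_x^2=\lambda\Ao(x)+(1-\lambda)\frac{w_x}k\,\id,\qquad
\sum_xK_x\kb\psi K_x=\lambda\kb\psi+(1-\lambda)\sigma.
\]
Thus $\mathcal J_x[\rho]=K_x\rho K_x$ is an instrument. By Lemmas \ref{lem:mix} and \ref{lem:compl}, the total loss of the corresponding sequential measurement in the state $\psi$ is at most
\[
\varphi_\lambda\big(\Sr{\Ao^\psi}{w/k}\big)+\varphi_\lambda\big(\Sr{\Bo^\psi}{\Bo^\sigma}\big)
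\leq2\varphi_\lambda(\log\sqrt k)=L_2(k).
\]

If $k=d$, we reduce to this case by a rank-one refinement of $\Ao$. If $k=|\Xs|$, take a Naimark dilation $\Ao=V^*\Ao'V$, with $\Ao'$ sharp and $V$ an isometry, and a channel $\mathcal R$ with $\mathcal R[V\rho V^*]=\rho$ for all $\rho$. The first part, with $w_x=1$, yields an instrument $\mathcal J'$ for the pair $\Ao',\mathcal R^*[\Bo]$. Then $\mathcal J_x[\rho]=\mathcal R\big[\mathcal J'_x[V\rho V^*]\big]$ gives the bound for $\Ao,\Bo$.
\end{proof}

\section{Symmetries and uncertainty lower bounds}\label{sec:symm}

The last proof suggests looking for states whose distributions are flat on $\sqrt k$ outcomes, for all the targets at once. Such states are known for MUBs in square dimension \cite{WB,BW}. A single one of them does not bound $\cinc$ from below, because $\Mo$ could be adapted to it. We need a family whose supports cover all pairs of outcomes equally often.

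\subsection{Grids of unbiased observables}

Let $\F_q$ be a finite field of characteristic $p$, with trace ${\rm tr}$, and put $\epsilon(t)=\re^{2\pi\ri\,{\rm tr}\,t/p}$. For $u,v\in\F_q^2$, let $[u,v]=u_1v_2-u_2v_1$. The characters of $\F_q^2$ are the $q^2$ functions $\epsilon([\,\cdot\,,v])$.

\begin{definition}
Let $W_1,\ldots,W_n$ be unitary representations of the additive group $\F_q^2$ on $\Hs$ such that
\begin{equation}\label{comm}
W_i(u)W_j(v)=\epsilon(c_{ij}[u,v])\,W_j(v)W_i(u),\qquad i\neq j,
\end{equation}
for some nonzero $c_{ij}\in\F_q$. The sharp observables $\Ao_i(x)=q^{-2}\sum_u\overline{x(u)}\,W_i(u)$, whose outcomes $x$ are the characters of $\F_q^2$, are said to form a \emph{$q$-grid}.
\end{definition}

\begin{example}\label{ex}
On $\ell^2(\F_q^2)$, let $X(v)\phi(z)=\phi(z-v)$ and $Z(u)\phi(z)=\epsilon([u,z])\phi(z)$, so that $Z(u)X(v)=\epsilon([u,v])X(v)Z(u)$.
\begin{enumerate}[(a)]
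\item The choice $W_1=Z$, $W_2=X$ gives a $q$-grid in dimension $q^2$. It consists of the standard basis and the basis of the additive characters.
\item For any $n$, the operators $W_i(u)=Z(u)^{\otimes(i-1)}\otimes X(u)\otimes\id^{\otimes(n-i)}$ give a $q$-grid, with $c_{ij}=1$.
\item Let $q$ be even and $n\leq q+1$. Choose pairwise linearly independent $(a_i,b_i)\in\F_q^2$, and set
\[
W_i(u)=\epsilon(a_ib_iu_1u_2)\,X(a_iu)Z(b_iu).
\]
These are representations, because $(u_1+v_1)(u_2+v_2)=u_1u_2+v_1v_2+[u,v]$ in characteristic two. They satisfy \eqref{comm} with $c_{ij}=a_ib_j+a_jb_i\neq0$. We thus have a $q$-grid of $n$ observables in dimension $q^2$.
\end{enumerate}
\end{example}

The members of a grid are mutually unbiased measurements in the sense of \cite{TFR}. To bound their joint measurements we use the norm of a sum of effects, as is done for noise robustness in \cite{DSFB}.

\begin{theorem}\label{thm:grid}
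Every $q$-grid of $n\geq2$ observables has $\cinc(\Ao_1,\ldots,\Ao_n)=L_n(q^2)$.
\end{theorem}
\begin{proof}
By \eqref{comm}, $\Ao_i(x)W_j(v)\Ao_i(x)=0$ for $i\neq j$ and $v\neq0$. Hence
\begin{equation}\label{mum}
\Ao_i(x)\Ao_j(y)\Ao_i(x)=q^{-2}\Ao_i(x),\qquad i\neq j.
\end{equation}
The operator $\sum_i\Ao_i(x_i)$ has the same norm as the block matrix $\big(\Ao_i(x_i)\Ao_j(x_j)\big)_{ij}$. So, by \eqref{mum},
\begin{equation}\label{norm}
\Big\|\sum_i\Ao_i(x_i)\Big\|\leq1+\frac{n-1}q\qquad\text{for all }\bx=(x_1,\ldots,x_n).
\end{equation}

Let $l$ be one of the $q+1$ lines through the origin of $\F_q^2$. The operators $W_i(u)$ with $u\in l$ and $1\leq i\leq n$ commute; fix a common orthonormal eigenbasis $\mathcal B_l$. For $\psi\in\mathcal B_l$, the distribution $\Ao_i^\psi$ is supported on the set $T_i^\psi$ of the $q$ characters which agree on $l$ with the eigenvalues of $W_i$ on $\psi$. Put
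\[
\Pi_{i,l}(x)=\sum_{\psi\in\mathcal B_l:\ x\in T_i^\psi}\kb\psi=\sum_{x':\ x'|_l=x|_l}\Ao_i(x').
\]
Two distinct characters agree on exactly one line, and therefore
\begin{equation}\label{design}
\sum_l\Pi_{i,l}(x)=q\Ao_i(x)+\id.
\end{equation}

For the lower bound, take any $\Mo$. Coarse-graining gives $\Sr{\Ao_i^\psi}{\Mo_{[i]}^\psi}\geq-\log\Mo_{[i]}^\psi(T_i^\psi)$. By \eqref{design} and \eqref{norm}, the average of $\Mo_{[i]}^\psi(T_i^\psi)$ over $i$, $l$ and $\psi\in\mathcal B_l$ is
\[
\frac1{n(q+1)d}\sum_\bx\Tr\Big[\Mo(\bx)\Big(q\sum_i\Ao_i(x_i)+n\id\Big)\Big]\leq\frac{q+2n-1}{n(q+1)}.
\]
Since $-\log$ is convex, the total loss is at least $L_n(q^2)$ for one of these states.

For the upper bound, put $\psi_\bx=q\sum_i\Ao_i(x_i)\psi$ and
\[
\Mo(\bx)=\frac{q^{-n}}{n(q+1)(q+n-1)}\sum_l\ \sum_{\psi\in\mathcal B_l:\ x_i\in T_i^\psi\ \forall i}\kb{\psi_\bx}.
\]
When $x_j$ is uniform on $T_j^\psi$, the vector $q\Ao_j(x_j)\psi$ has mean $\psi$ and second moment $q\sum_y\Ao_j(y)\kb\psi\Ao_j(y)$. Moreover, \eqref{mum} gives $\sum_y\Ao_j(y)\Pi_{i,l}(x)\Ao_j(y)=\id/q$ for $j\neq i$. It follows that
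\[
\Mo_{[i]}(x)=\sum_l\frac{q(q+2n-2)\Ao_i(x)+(n-1)(n-2)\Pi_{i,l}(x)+(n-1)\id}{nq(q+1)(q+n-1)}
=\eta\Ao_i(x)+\frac{1-\eta}{q^2}\,\id,
\]
where $\eta=(q+n)/[n(q+1)]$. In particular, $\Mo$ is normalized.

Now take any pure state, and let $s_i$ be the relative entropy of the distribution of $\Ao_i$ with respect to the uniform one. Lemma \ref{lem:compl} and \eqref{mum} give $s_i+s_j\leq2\log q$ for $i\neq j$, hence $\sum_is_i\leq n\log q$. By Lemma \ref{lem:mix}, the total loss is at most $n\varphi_\eta(\log q)=L_n(q^2)$.
\end{proof}

\subsection{Two conjugate observables over a finite field}

Let now $\Hs=\ell^2(\F_d)$, and let $\epsilon$ be defined as above for the field $\F_d$. We denote by $\Qo(x)$ the projection onto the delta function at $x$, and by $\Po(y)$ the projection onto the function $z\mapsto\epsilon(yz)$. It is proved in \cite[Sect.~3.3]{BGT} that the rank-one bi-observable
\begin{equation}\label{M0}
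\Mo_0(x,y)=\frac{\Qo(x)+\Po(y)+\sqrt d\,[\Qo(x)\Po(y)+\Po(y)\Qo(x)]}{2(d+\sqrt d)}
\end{equation}
attains the infimum in \eqref{cinc}. Its marginals are $\lambda\Qo+(1-\lambda)\id/d$ and $\lambda\Po+(1-\lambda)\id/d$, with $\lambda$ given by \eqref{lambda} for $k=d$. Uniqueness of the minimizer is proved there for odd $d$ and for $d=2$, and conjectured in the other cases.

\begin{theorem}\label{thm:MUB}
Let $d$ be a prime power.
\begin{enumerate}[(i)]
\item We have $\cinc(\Qo,\Po)=L_2(d)$ if $d$ is a square, and $\cinc(\Qo,\Po)<L_2(d)$ otherwise.
\item As $d\to\infty$ through all prime powers, $\cinc(\Qo,\Po)\to2$.
\item The bi-observable $\Mo_0$ is the only optimal approximate joint measurement of $\Qo$ and $\Po$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:MUB}. For $d=4$, for instance, \eqref{oldMUB} places $\cinc(\Qo,\Po)$ between $0.415$ and $1.030$, and the exact value is $2\log(6/5)\simeq0.526$.

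\begin{corollary}
The supremum of $\cinc$ over all pairs of observables in dimension $d$ is $L_2(d)$ when $d$ is an even power of a prime. As $d\to\infty$ through all integers, it is $2-(4\log\re+o(1))/\sqrt d$. The same holds for $\ced$.
\end{corollary}
\begin{proof}
The first claim follows from Theorems \ref{thm:two} and \ref{thm:MUB}. The supremum of $\cinc$ is nondecreasing in $d$: extend the targets by trivial observables on a direct summand, and compress any $\Mo$ back. By the prime number theorem, there are primes $q\leq\sqrt d$ with $q/\sqrt d\to1$. Both suprema lie between $L_2(q^2)$ and $L_2(d)$, which gives the expansion.
\end{proof}

\section{Uncertainty upper bounds for $n$ observables}\label{sec:n}

\subsection{Ensembles and Gram matrices}

For many observables, it is useful to let the measurement depend on a prior distribution of the state. An \emph{ensemble} is a finite family of unit vectors $\psi_s$, $s\in\Omega$, with probabilities $\pi_s>0$. Given $\Mo$, we put
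\[
p_{i,s}=\Ao_i^{\psi_s},\qquad P_i(s,x)=\pi_sp_{i,s}(x),\qquad R_i(s,x)=\pi_s\Mo_{[i]}^{\psi_s}(x).
\]
Define $\Gamma:\Hs\to\mathbb C^\Omega$ by $(\Gamma\phi)_s=\sqrt{\pi_s}\langle\psi_s|\phi\rangle$, and set
\[
\omega=\Gamma\Gamma^*,\qquad\omega_{i,x}=\Gamma\Ao_i(x)\Gamma^*,\qquad
\bar p_i(x)=\Tr\omega_{i,x},\qquad g_{i,x}=\operatorname{diag}_s\sqrt{p_{i,s}(x)}.
\]
Then $\omega=\sum_x\omega_{i,x}$ is a state of rank at most $d$, the diagonal of $\omega_{i,x}$ is $P_i(\cdot,x)$, and $\sum_xg_{i,x}^2=\id$. Outcomes with $\bar p_i(x)=0$ are omitted from sums. Powers and logarithms of positive matrices are taken on their supports, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For a function $r(s,x)$, we write $r_x=\operatorname{diag}_sr(s,x)$.

\begin{lemma}\label{lem:ens}
\begin{enumerate}[(i)]
\item If for every ensemble there is $\Mo$ with $\sum_i\Sr{P_i}{R_i}\leq a$, then $\cinc(\Ao_1,\ldots,\Ao_n)\leq a$.
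\item If $\omega=\sum_\bx\omega_\bx$ with $\omega_\bx\geq0$, then $\omega_\bx=\Gamma\Mo(\bx)\Gamma^*$ for some observable $\Mo$. For this $\Mo$, $R_i(\cdot,x)$ is the diagonal of $\sum_{\bx:\,x_i=x}\omega_\bx$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replace $\Mo$ by its mixture with the trivial uniform observable, the latter having weight $\delta\in(0,1)$. This increases the mean loss $\sum_i\Sr{P_i}{R_i}$ by at most $-n\log(1-\delta)$. The modified mean loss is finite, continuous and convex in $\Mo$, which ranges over a compact convex set. It is affine in the finitely supported probability $\pi$. The minimax theorem \cite{Fan} gives $\cinc\leq a-n\log(1-\delta)$, and we let $\delta\to0$.

(ii) With $\Gamma^+$ the pseudoinverse, take $\Mo(\bx)=\Gamma^+\omega_\bx\Gamma^{+*}$, and add the projection onto $\ker\Gamma$ to one of these operators.
\end{proof}

\subsection{Explicit bounds}

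The first bound below improves the $n$-observable bound in \eqref{old} for all $n,d\geq2$. The second one uses the pretty good measurement \cite{HW}, and it is the stronger one for large $n$.

\begin{theorem}\label{thm:explicit}
For arbitrary observables $\Ao_1,\ldots,\Ao_n$, with $k_i=\min\{d,|\Xs_i|\}$,
\begin{align}
\cinc(\Ao_1,\ldots,\Ao_n)&\leq n\log\frac{n\sqrt d}{\sqrt d+n-1},\label{ex1}\\
\cinc(\Ao_1,\ldots,\Ao_n)&\leq\sum_{i=1}^n\log\frac{\sqrt{k_i}+1}2.\label{ex2}
\end{align}
\end{theorem}
\begin{proof}
For \eqref{ex1}, we may suppose that $\Ao_j(y)=w_{j,y}E_{j,y}$ is rank-one. Choose $j$ uniformly and measure $\Ao_j$. If the outcome is $y$, draw each of the other $x_i$ from the distribution of $\Ao_i$ in the state $(E_{j,y}+\id/d)/2$. Then $\Mo_{[i]}^\psi=\frac1n\Ao_i^\psi+\frac{n-1}np'_i$, where
\[
p'_i=\frac1{2(n-1)}\sum_{j\neq i}\big(w_i/d+\Ao_i^{\sigma_j}\big)
\]
and $\sigma_j$ is the state of Lemma \ref{lem:compl} for $\Ao_j$. By convexity and that lemma, $\sum_i\Sr{\Ao_i^\psi}{p'_i}\leq n\log\sqrt d$. Lemma \ref{lem:mix} then bounds the total loss by $n\varphi_{1/n}(\log\sqrt d)$, which is \eqref{ex1}.

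For \eqref{ex2}, fix an ensemble and take $\omega_\bx=\omega^{1/2}\big(\prod_jg_{j,x_j}^2\big)\omega^{1/2}$ in Lemma \ref{lem:ens}. Fix $i$ and drop it from the notation. We have $R(s,x)=\sum_{s'}|(\omega^{1/2})_{ss'}|^2p_{s'}(x)$, which is positive on the support of $P$. Put $r=P/R$ on this support and $r=0$ elsewhere, and define
\[
T_x=\omega^{1/4}r_xg_x\omega^{1/4},\qquad Y_x=\omega^{-1/4}\omega_x\omega^{-1/4},\qquad m_x=\sum_sr(s,x)P(s,x).
\]
Symmetrizing in $s,s'$ and using the inequality of arithmetic and geometric means, we get
\[
m:=\sum_xm_x=\sum_{s,x}r^2R\geq\sum_x\|T_x\|_2^2.
\]
Buzano's inequality \cite{Buz} states that $2|\langle a,t\rangle\langle t,b\rangle|\leq(\|a\|\|b\|+|\langle a,b\rangle|)\|t\|^2$ in any Hilbert space. Together with the Cauchy--Schwarz inequality, it gives
\[
m_x^2\leq\Big(\sum_s\pi_sr\,p_s^{1/2}\Big)\Big(\sum_s\pi_sr\,p_s^{3/2}\Big)
=\Tr[\omega^{1/2}T_x]\Tr[Y_xT_x]\leq\frac{\|Y_x\|_2+\bar p(x)}2\,\|T_x\|_2^2.
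\]
Taking square roots and summing over $x$, we find $m^2\leq\frac12\big(1+\sum_x\|Y_x\|_2\big)m$.

Now $\sum_x\|Y_x\|_2\leq\sum_x\Tr Y_x=\Tr\omega^{1/2}\leq\sqrt d$. Also, $0\leq Y_x\leq\omega^{1/2}$ implies $\|Y_x\|_2^2\leq\bar p(x)$, so that $\sum_x\|Y_x\|_2\leq\sqrt{|\Xs|}$. By Jensen's inequality, $\Sr PR\leq\log m\leq\log[(\sqrt{k_i}+1)/2]$.
\end{proof}

Theorem \ref{thm:grid}, Example \ref{ex}(b) and \eqref{ex2} show that, for every prime power $q$,
\[
\lim_{n\to\infty}\frac{C_n(q^2)}n=\log\frac{q+1}2.
\]

\subsection{The largest loss per observable}

When $n$ is comparable with $\sqrt d$, both bounds of Theorem \ref{thm:explicit} exceed $L_n(d)$ by a constant amount per observable. To close this gap, we superpose coherently the pretty good measurement and the measurements of the single targets. The construction and its analysis are in Appendix \ref{app:uniform}.

\begin{theorem}\label{thm:uniform}
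There is a sequence $\varepsilon_k\to0$ such that, for all $n,k\geq2$,
\[
\left|\frac{C_n(k)}n-\log\frac{n(\sqrt k+1)}{\sqrt k+2n-1}\right|\leq\varepsilon_k.
\]
\end{theorem}

In particular, any $n$ observables in dimension $d$ have $\cinc\leq L_n(d)+n\varepsilon_d$. By Example \ref{ex}(c), the value $L_n(d)$ is attained by MUBs in dimension $d$ whenever $d$ is a power of $4$ and $n\leq\sqrt d+1$.

\section{Conclusions}\label{sec:concl}

We have found that the largest entropic incompatibility is governed by the single expression \eqref{L}. For two observables, it is an upper bound for both joint and sequential measurements in every dimension, and it is the exact maximum when the dimension is an even power of a prime. For many observables, it gives the loss per observable up to a uniformly vanishing error. The number $2^{-L_n(k)/n}$ coincides with the single-copy fidelity of optimal $1\to n$ cloning \cite{Wer} in dimension $\sqrt k$. In this sense, the cloning bound of \cite{BGT} for rank-one sharp observables has the right form, with the dimension replaced by its square root.

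Two questions are not settled here. First, we conjecture that $C_n(k)\leq L_n(k)$ for all $n$ and $k$. We have proved this only for $n=2$. For fixed $n\geq3$, our results do not determine the coefficient of $1/\sqrt k$ in $n\log n-C_n(k)$. Second, the exact maximum for two observables is unknown in the remaining dimensions, and so is the exact value of $\cinc(\Qo,\Po)$ for general non-square $d$.

\appendix

\section{Proofs for two Fourier conjugate MUBs}\label{app:MUB}

\begin{proof}[Proof of Theorem \ref{thm:MUB}]
(i) If $d=q^2$, the additive groups $\F_d$ and $\F_q^2$ are isomorphic. So $\Qo,\Po$ is the grid of Example \ref{ex}(a), up to a relabelling, and Theorem \ref{thm:grid} applies.

For general $d$, let $\psi$ maximize the loss of $\Mo_0$. Let $s_1,s_2$ be the relative entropies of $\Qo^\psi,\Po^\psi$ with respect to the uniform distribution. Then $s_1+s_2\leq\log d$ and $\cinc(\Qo,\Po)\leq\varphi_\lambda(s_1)+\varphi_\lambda(s_2)\leq L_2(d)$. By strict concavity, equality forces $\Qo^\psi=1/\sqrt d$ on its support, so that $\sqrt d$ is an integer.

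(ii) Since $\lambda\to1/2$, by coarse-graining it suffices to find states $\psi$ and sets $T,T'$ of cardinality $o(d)$ with $\Qo^\psi(T)\to1$ and $\Po^\psi(T')\to1$. We take for $\psi$ the normalized indicator of $T$.

If $d=p^m$ with $m\geq2$, let $T$ be a subgroup of order $p^{\lfloor m/2\rfloor}$ and $T'$ its annihilator. Both have at most $d^{2/3}$ elements. If $d$ is prime, let $T=\{1,\ldots,\lfloor\sqrt d\rfloor\}$. Then $\Po^\psi(y)\leq d/(4|T|y^2)$ for $0<|y|\leq d/2$, and we can take $T'=\{|y|\leq d^{3/4}\}$.

(iii) Only characteristic two remains. Here the operators $\Mo_0(x,y)$ are linearly dependent \cite{CCT}, so the argument used in odd characteristic does not apply.

We use the following facts from \cite[Sect.~3.1 and App.~C]{BGT}. The optimal bi-observables form a convex set. This set is invariant under a finite group $G$, which acts by $g\Mo(x,y)=U(g)\Mo(g^{-1}(x,y))U(g)^*$ with unitary $U(g)$. The group contains the translations of $\F_d^2$ and the dilations $(x,y)\mapsto(ax,a^{-1}y)$, and $\Mo_0$ is the only optimal bi-observable fixed by $G$.

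If $\Mo$ is optimal, then $\sum_gg\Mo=|G|\Mo_0$. Since $\Mo_0$ is rank-one, $\Mo=f\Mo_0$ for some function $f$. Let $\mathcal V$ be the set of the real functions $h$ such that $(1+th)\Mo_0$ is optimal for all small $|t|$. It is a $G$-invariant linear space. It contains $f-1$, because the average of $g\Mo$ over $g\neq e$ is $[1-(f-1)/(|G|-1)]\Mo_0$. We must show that $\mathcal V=\{0\}$.

Suppose not. By translation invariance, $\mathcal V$ contains a character $h(x,y)=\epsilon(ax+by)$; note that all characters are real. Normalization requires $\sum_{x,y}h\Mo_0=0$. The effects of each marginal of $\Mo_0$ are linearly independent, so $a\neq0$ and $b\neq0$. By dilation invariance, every nonzero $b$ occurs for some $a$, and conversely.

Put $X_b=\sum_y\epsilon(by)\Po(y)$. From \eqref{M0},
\[
\sum_yh(x,y)\Mo_0(x,y)=\frac{\epsilon(ax)}{2(d+\sqrt d)}\Big(X_b+\sqrt d\,[\Qo(x)X_b+X_b\Qo(x)]\Big).
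\]
Let $\psi$ maximize the loss of $\Mo_0$, and let $T$ be the support of $\Qo^\psi$. The loss of $(1+th)\Mo_0$ in the state $\psi$ has a local maximum at $t=0$. Its second derivative there is a positive combination of the squared variations of the marginal probabilities, taken on the supports of $\Qo^\psi$ and $\Po^\psi$. These variations must therefore vanish, and in particular
\[
\langle\psi|X_b\psi\rangle+2\sqrt d\,\RE\langle\psi|\Qo(x)X_b\psi\rangle=0,\qquad x\in T.
\]
Summing over $T$ gives $(|T|+2\sqrt d)\langle\psi|X_b\psi\rangle=0$ for all $b\neq0$. Hence $\Po^\psi$ is uniform, and in the same way so is $\Qo^\psi$. The loss of $\Mo_0$ in $\psi$ is then zero, which contradicts \eqref{oldMUB}.
\end{proof}

\section{Proof of the uniform bound for $n$ observables}\label{app:uniform}

In this appendix, entropies are computed with natural logarithms. We fix targets of size at most $k$, which we take to be rank-one if $d\leq k$, and we fix an ensemble. We introduce the mutual information and the Holevo quantity
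\[
I_i=\sum_{s,x}P_i(s,x)\ln\frac{p_{i,s}(x)}{\bar p_i(x)},\qquad
\chi_i=H(\omega)-\sum_x\bar p_i(x)H\Big(\frac{\omega_{i,x}}{\bar p_i(x)}\Big),
\]
and we put $\nu_i=\re^{-I_i}$ and $\gamma_i=\re^{(I_i-\chi_i)/2}$. Since $\chi_i\leq\min\{H(\omega),H(\bar p_i)\}\leq\ln k$, we have
\begin{equation}\label{prod}
\gamma_i^2\nu_i=\re^{-\chi_i}\geq1/k.
\end{equation}
We write $\zeta=1+\ri t$ with $t\in\mathbb R$, and use the probability density $\beta(t)=\frac\pi2(\cosh\pi t+1)^{-1}$. The technique of averaging complex powers with this density comes from \cite{JRSWW,SBT}.

\subsection{The joint measurement}

Define the $t$-dependent matrices
\[
\theta_{i,x}=\gamma_i^{\ri t}\omega_{i,x}^{\zeta/2},\qquad N_i=\sum_xg_{i,x}^{\bar\zeta}\theta_{i,x},\qquad
\Delta_{i,x}=\theta_{i,x}-g_{i,x}^\zeta N_i.
\]

\begin{lemma}\label{lem:meas}
Let $b,c\geq0$ with $nb^2+c^2=1$. There is an observable $\Mo^{b}$ such that, for all $i$ and all real functions $r$ on $\Omega\times\Xs_i$,
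\[
\sum_{s,x}r^2R_i\geq\int\sum_x\Big[\big\|(cg_{i,x}^\zeta\omega^{\zeta/2}+b\Delta_{i,x})r_x\big\|_2^2
+b^2\sum_{j\neq i}\sum_y\big\|g_{i,x}\omega_{j,y}^{\zeta/2}r_x\big\|_2^2\Big]\beta(t)\,\rd t.
\]
\end{lemma}
\begin{proof}
Let $G_\bx=\prod_jg_{j,x_j}^\zeta$, and let $G_\bx^{(j)}$ be the same product without its $j$-th factor. Set
\[
\Theta_0(\bx)=cG_\bx\omega^{\zeta/2}+b\sum_jG_\bx^{(j)}\Delta_{j,x_j},\qquad\Theta_j(\bx)=bG_\bx N_j\quad(1\leq j\leq n).
\]
We have $\sum_yg_{j,y}^{\bar\zeta}\Delta_{j,y}=0$. Hence all the cross terms of $\Theta_0^*\Theta_0$ which contain $\Delta_{j,x_j}$ vanish when summed over $x_j$. For the same reason, for every diagonal matrix $D$,
\[
\sum_y\Delta_{j,y}^*D\Delta_{j,y}+N_j^*DN_j=\sum_y\theta_{j,y}^*D\theta_{j,y}.
\]
Writing $|T|^2=T^*T$, we obtain
\[
\sum_{\bx:\,x_i=x}\ \sum_{j=0}^n|\Theta_j(\bx)|^2
=|cg_{i,x}^\zeta\omega^{\zeta/2}+b\Delta_{i,x}|^2+b^2|g_{i,x}N_i|^2+b^2\sum_{j\neq i}\sum_y|g_{i,x}\theta_{j,y}|^2.
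\]
The sum of this expression over $x$ is $(c^2+nb^2)\omega=\omega$. Now apply Lemma \ref{lem:ens}(ii) to $\omega_\bx=\int\sum_j|\Theta_j(\bx)|^2\beta(t)\,\rd t$.
\end{proof}

\subsection{Interpolation estimates}

From now on we fix $i$ and drop it from the notation. The symbol $\E$ denotes the mean with respect to $P$. Let $r$ be positive on the support of $P$ and zero elsewhere, with $\E\ln r=0$.

We consider $t$-dependent families of matrices, with the scalar product $\langle\vf,\vg\rangle=\int\sum_x\Tr[\vf_x^*\vg_x]\beta(t)\,\rd t$. With $\tau_x=g_x\omega g_x$, put
\[
\vf_x=\theta_xr_x,\qquad\vg_x=g_x^\zeta\omega^{\zeta/2}r_x,\qquad
\vu_x=\theta_xr_x^{-\ri t},\qquad\vv_x=\nu^{-\ri t/2}g_x^{\ri t}\tau_x^{\zeta/2}g_x^{-\ri t}r_x^{\ri t}.
\]
The matrices $g_x$ and $r_x$ have the same support, which contains those of $\omega_x$ and $\tau_x$. Hence $\vu$ and $\vv$ are unit vectors.

\begin{lemma}\label{lem:interp}
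We have $\RE\langle\vu,\vf\rangle\geq1$, $\RE\langle\vu,\vg\rangle\geq\gamma$ and $\RE\langle\vv,\vg\rangle\geq\sqrt\nu$. Moreover, if $\omega=\sum_y\kappa_y$ with $\kappa_y\geq0$, then
\begin{equation}\label{noise}
\int\sum_{x,y}\|g_x\kappa_y^{\zeta/2}r_x\|_2^2\,\beta(t)\,\rd t\geq\nu.
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be an entire function, bounded for $0\leq\RE z\leq1$, with $|h(\ri t)|\leq h(0)$. The Poisson formula for the strip (see \cite[Theor.~3.1]{SBT}, applied to $\re^h$) gives, for $0<a<1$,
\[
\RE h(a)\leq(1-a)h(0)+\int\frac{\sin\pi a}{2(\cosh\pi t+\cos\pi a)}\RE h(1+\ri t)\,\rd t.
\]
Subtracting $h(0)$, dividing by $a$ and letting $a\to0$, we get
\begin{equation}\label{hirsch}
\int\RE h(1\pm\ri t)\,\beta(t)\,\rd t\geq h(0)+\RE h'(0).
\end{equation}

With $\tau_{xy}=g_x\kappa_yg_x$, we apply this to the functions
\begin{gather*}
h_0(z)=\sum_x\Tr[\omega_xr_x^z],\qquad
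h_1(z)=\gamma^{1-z}\sum_x\Tr\big[\omega_x^{1-z/2}g_x^z\omega^{z/2}r_x^z\big],\\
h_2(z)=\nu^{(1-z)/2}\sum_{x,y}\Tr\big[\tau_{xy}^{z/2}g_x\kappa_y^{1-z/2}g_x^{1-z}r_x^z\big].
\end{gather*}
Their values at $0$ are $1$, $\gamma$ and $\sqrt\nu$. The required bounds on the imaginary axis hold because imaginary powers are contractions, and because the trace norm of $g_x\kappa_y^{1-\ri t/2}g_x$ is at most $\|g_x\kappa_y^{1/2}\|_2^2=\Tr\tau_{xy}$.

Next, $h_0'(0)=\E\ln r=0$. We also have $\E\ln p_s(x)=I-H(\bar p)$ and
\begin{equation}\label{oplus}
H\big(\textstyle\bigoplus_x\omega_x\big)=H(\bar p)+H(\omega)-\chi.
\end{equation}
Therefore,
\begin{align*}
2h_1'(0)/\gamma&=-2\ln\gamma+H\big(\textstyle\bigoplus_x\omega_x\big)+\E\ln p_s(x)-H(\omega)=0,\\
2h_2'(0)/\sqrt\nu&=H(\bar p)+H\big(\textstyle\bigoplus_y\kappa_y\big)-H\big(\textstyle\bigoplus_{x,y}\tau_{xy}\big)\geq0.
\end{align*}
The last inequality is the concavity of $H$. Indeed, $\bigoplus_y\tau_{xy}$ has trace $\bar p(x)$ and the same spectrum as $\bigoplus_y\kappa_y^{1/2}g_x^2\kappa_y^{1/2}$, and the latter matrices sum over $x$ to $\bigoplus_y\kappa_y$.

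The integrands of $\langle\vu,\vf\rangle$ and $\langle\vu,\vg\rangle$ are $h_0(\zeta)$ and $h_1(\zeta)$. That of $\langle\vv,\vg\rangle$ is $h_2(\bar\zeta)$, for the decomposition with the single term $\omega$. So \eqref{hirsch} yields the first three claims. For a general decomposition, the Cauchy--Schwarz inequality gives $|h_2(\bar\zeta)|^2\leq\sum_{x,y}\|g_x\kappa_y^{\zeta/2}r_x\|_2^2$, and \eqref{noise} follows.
\end{proof}

\subsection{The error terms}

Put $q=\sqrt k$ and $\ell(s,x)=\sqrt{p_s(x)/(q\bar p(x))}$. The symbols $O$ and $o$ refer to $k\to\infty$. In the next lemma, they depend only on the constant $B$.

\begin{lemma}\label{lem:err}
Suppose that $r^2\leq B$, $\|\vg\|^2\leq B/q$ and $\E[r^2/\ell^2]\leq B$. Then $\langle\vv,\vu\rangle$, $\langle\vv,\vf\rangle$ and $\sup_t\|N\|_2$ are all $o(1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:interp}, $\gamma^2\leq B/q$ and $\nu\leq B/q$. With \eqref{prod}, this gives
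\begin{equation}\label{apriori}
\chi=\ln k+O(1),\qquad I=\ln q+O(1).
\end{equation}
Every real random variable satisfies
\begin{equation}\label{abs}
\E|Y|\leq\E Y+2\,\E\re^{-Y}.
\end{equation}
Taking $Y=-\ln r^2$ and $Y=\ln(\ell^2/r^2)$, we see that $\E|\ln r|$ and $\E|\ln\ell|$ are $O(1)$.

Let $K=\sqrt{\ln k}$. Let $\mathcal G$ be the set of the pairs $(s,x)$ with $|\ln r|\leq K$ and $|\ln\ell|\leq K$, and let $e$ be its indicator function. By Markov's inequality,
\begin{equation}\label{trunc}
\sum_x\|(\id-e_x)\theta_x\|_2^2=\sum_x\|\theta_x(\id-e_x)\|_2^2=1-P(\mathcal G)=o(1).
\end{equation}

\emph{The scalar products.} By \eqref{trunc}, replacing $\theta_x$ with $e_x\theta_xe_x$ changes them by $o(1)$. They then take the form
\[
\int\re^{-\ri t\chi/2}\sum_x\Tr\big[\tau_x^{\bar\zeta/2}U_x\omega_x^{\zeta/2}U'_x\big]\beta(t)\,\rd t,
\]
where $U_x=e_x\ell_x^{-\ri t}$, and $U'_x$ is $e_x\ell_x^{\ri t}r_x^{-2\ri t}$ or $e_x\ell_x^{\ri t}r_x^{1-\ri t}$. These matrices have norm $O(1)$, and their $t$-derivatives have norm $O(K)$.

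For fixed $x$, let $\alpha_m$ and $\mu_l$ be the positive eigenvalues of $\tau_x$ and $\omega_x$; both lists sum to $\bar p(x)$. In the corresponding eigenbases, the contribution of $x$ is
\[
\sum_{m,l}\sqrt{\alpha_m\mu_l}\int\re^{-\ri t[\chi+\ln(\alpha_m/\mu_l)]/2}\,(U_x)_{ml}(U'_x)_{lm}\,\beta(t)\,\rd t.
\]
For any matrices $U,U'$, the Cauchy--Schwarz inequality gives
\[
\sum_{m,l}\mu_l|U_{ml}U'_{lm}|\leq\bar p(x)\|U\|\|U'\|,\qquad
\sum_{m,l}\sqrt{\alpha_m\mu_l}\,|U_{ml}U'_{lm}|\leq\bar p(x)\|U\|\|U'\|.
\]
By the first bound, the terms with $\alpha_m\leq\mu_l/q$ contribute $\bar p(x)O(q^{-1/2})$. In the other terms the frequency is at least $\frac12\ln q-O(1)$, by \eqref{apriori}. One integration by parts and the second bound show that they contribute $\bar p(x)O(K/\ln q)$. The sum over $x$ is thus $o(1)$.

\emph{The matrix $N$.} If $d>k$, then $|\Xs|\leq k$. In this case we take a Naimark dilation $\Ao=V^*\Ao'V$ and replace $\Gamma,\Ao$ by $\Gamma V^*,\Ao'$, which does not change $\omega$ or $\omega_x$. So either $\Ao$ is rank-one and $d\leq k$, or $\Ao$ is sharp and $|\Xs|\leq k$. Put
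\[
\bar\rho=\Gamma^*\Gamma,\qquad T=\sum_xg_x^{\bar\zeta}e_x\,\omega_x^{\zeta/2-1}\Gamma\Ao(x).
\]
Each $\omega_x^{\zeta/2-1}\Gamma\Ao(x)^{1/2}$ is a partial isometry, while $\sum_xg_x^2=\id$ and $\sum_x\Ao(x)=\id$. Hence $\|T\|\leq1$. By \eqref{trunc}, $\|N-\gamma^{\ri t}T\Gamma^*\|_2=o(1)$, so it remains to prove that $\Tr[\bar\rho\,T^*T]=o(1)$.

For any state $\sigma$, monotonicity under the measurement $\{T^*T,\id-T^*T\}$ gives
\[
\Tr[\bar\rho\,T^*T]\,\ln\frac1{\Tr[\sigma T^*T]}\leq\Sr{\bar\rho}\sigma+\ln2.
\]
It therefore suffices to find $\sigma$ with $\Sr{\bar\rho}\sigma=O(1)$ and $\Tr[\sigma T^*T]=o(1)$, uniformly in $t$.

In the rank-one case, take $\sigma=\id/d$. Here $\chi=H(\bar\rho)\leq\ln d\leq\ln k$, so \eqref{apriori} gives $\Sr{\bar\rho}\sigma=O(1)$ and $k/d=O(1)$. Moreover, $T=\sum_x(\sqrt q\,\ell_x)^{\bar\zeta}e_x\Gamma\Ao(x)$. Since $\|\sum_xa_x\Ao(x)\|\leq\max_x|a_x|$ for scalars $a_x$, the $s$-th row of $T$ has squared norm at most $\pi_sq\re^{2K}$. Thus $\Tr[\sigma T^*T]\leq q\re^{2K}/d=o(1)$.

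In the sharp case, take $\sigma=\sum_x\Ao(x)\bar\rho\Ao(x)$. By \eqref{oplus} and \eqref{apriori}, $\Sr{\bar\rho}\sigma=H(\sigma)-H(\bar\rho)=H(\bar p)-\chi=O(1)$. Further, $T\sigma T^*=\sum_xg_x^{\bar\zeta}e_x\omega_xe_xg_x^\zeta$, so that
\[
\Tr[\sigma T^*T]=\E[e(s,x)p_s(x)]\leq\E\min\{1,q\re^{2K}\bar p(x)\}.
\]
Since $H(\bar p)\geq\chi=\ln k+O(1)$, inequality \eqref{abs} gives $\E|\ln(k\bar p(x))|=O(1)$. Hence $\bar p(x)\leq\re^K/k$ with probability $1-o(1)$, and the last mean is $o(1)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
For the lower bound, choose primes $q'\leq\sqrt k$ with $q'/\sqrt k\to1$. By Theorem \ref{thm:grid} and Example \ref{ex}(b),
\[
C_n(k)\geq L_n(q'^2)\geq L_n(k)-n\log\frac{\sqrt k+1}{q'+1}.
\]

For the upper bound, put $F=1/n+2/q$, and note that $-n\log F\leq L_n(k)$. Fix $0<\delta<1/4$. We show that, uniformly in $n$,
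\begin{equation}\label{goal}
C_n(k)/n\leq-\log F-\log(1-3\delta)+o(1).
\end{equation}
Since $\delta$ is arbitrary, and $C_n(k)/n$ is bounded for fixed $k$ by \eqref{ex2}, this proves the theorem.

Let $\Mo'$ measure one uniformly chosen target and give fixed values to the other outcomes. Then $\Mo'_{[i]}\geq\Ao_i/n$, so $C_n(k)\leq n\log n$. This implies \eqref{goal} for $n\leq\delta q$. For $n\geq q/\delta$, \eqref{goal} follows from \eqref{ex2}.

We may thus suppose that $\delta q\leq n\leq q/\delta$. From now on, constants may depend on $\delta$, and $F=O(1/q)$. Set
\[
b^2=\frac q{n(q+n)},\qquad c^2=\frac n{q+n},\qquad
\Mo=(1-3\delta)\Mo^b+\delta(\Mo^0+\Mo'+\Mo''),
\]
where $\Mo^b$ and $\Mo^0$ come from Lemma \ref{lem:meas}, and $\Mo''(\bx)=\prod_j\bar p_j(x_j)\id$.

Fix $i$. Let $R$ and $R^b$ be the distributions associated with $\Mo$ and $\Mo^b$. Define $r^2=\re^{-S(P\|R)}P/R$ on the support of $P$, and $r=0$ elsewhere. Then
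\[
\E\ln r=0,\qquad\sum_{s,x}r^2R=\re^{-S(P\|R)}.
\]
By Lemma \ref{lem:ens}(i), it is enough to show that this sum is at least $(1-3\delta)(1-o(1))F$. We may assume that it is at most $F$. The components $\Mo'$, $\Mo^0$ and $\Mo''$ of $\Mo$ then give, in this order,
\[
r^2\leq nF/\delta,\qquad\|\vg\|^2\leq F/\delta,\qquad\E[r^2/\ell^2]\leq qF/\delta.
\]
So Lemma \ref{lem:err} applies, with $B$ depending only on $\delta$.

Both $b\vf$ and $\vg$ have norm $O(q^{-1/2})$, and the family $(bg_x^\zeta Nr_x)_x$ has norm $o(q^{-1/2})$. Lemma \ref{lem:meas} and \eqref{noise} therefore give
\[
\sum_{s,x}r^2R^b\geq\|b\vf+c\vg\|^2+(n-1)b^2\nu-o(1/q).
\]
For any vector $\mathbf y$, we have $|\langle\vu,\mathbf y\rangle|^2+|\langle\vv,\mathbf y\rangle|^2\leq(1+|\langle\vv,\vu\rangle|)\|\mathbf y\|^2$. Hence, by Lemmas \ref{lem:interp} and \ref{lem:err},
\[
\|b\vf+c\vg\|^2\geq(b+c\gamma)^2+c^2\nu-o(1/q).
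\]
Since $c^2+nb^2=1$ and $b^2\nu=O(q^{-2})$, we conclude that
\[
\sum_{s,x}r^2R^b\geq(b+c\gamma)^2+\nu-o(1/q).
\]

Finally, put $a=\gamma\sqrt q$. By \eqref{prod}, $\nu\geq1/(qa^2)$, and so
\[
(b+c\gamma)^2+\nu\geq\frac1{q+n}\Big[\frac qn+\big(2a+a^{-2}\big)+\frac nq\big(a^2+a^{-2}\big)\Big]
\geq\frac1{q+n}\Big[\frac qn+3+\frac{2n}q\Big]=F.
\]
As $F\geq2/q$ and $R\geq(1-3\delta)R^b$, this proves \eqref{goal}.
\end{proof}

\end{document}
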